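\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{Ground State and Landscape Function among Poisson Obstacles:\\ The Role of the Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The landscape method looks for the ground state of a random Schr\"odinger operator at the highest point of the landscape function. For soft Poisson obstacles in a large box we show that its success depends on the dimension. The probability of success tends to $1$ for $d=1$, is asymptotically at most an explicit constant $p_2<1$ for $d=2$, and tends to $0$ for $d\geq3$. In the last case the principal eigenvalue, the sup-norm of the landscape function and their two locations become independent, although the product of the first two converges to a constant.
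\end{abstract}

\section{Introduction and Results}

The landscape function of Filoche and Mayboroda \cite{FM} is used to make two predictions about a disordered operator. The heights of its peaks should give the low eigenvalues, and the positions of the peaks, taken in order of height, should give the positions of the eigenfunctions \cite[Sections 4 and 5]{ADFJM}. S\'anchez-Mendoza \cite{SM} made the first prediction precise for the Anderson model. He conjectured that the principal eigenvalue times the sup-norm of the landscape function converges to $\mu_d/(2d)$, and he proved the lower bound and the case $d=1$; see also \cite{CWZ}. Here $\mu_d$ is the principal Dirichlet eigenvalue of $-\Delta$ on the unit ball of $\R^d$, whose volume we call $\omega_d$.

The second prediction concerns the original purpose of the method, which is to find where waves localize. Simulations support it, with occasional errors in the order \cite{ADFJM,LMS}, and we know of no published theorem that says whether these errors disappear in large volume. This article answers the question for the ground state of the Poisson model, the continuous counterpart of a Bernoulli potential. The errors disappear only for $d=1$, and for $d\geq3$ they become certain.

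Let $\eta$ be a Poisson process on $\R^d$ of intensity $1$; other intensities reduce to this one by scaling. Fix a bounded measurable $W\geq0$ of compact support with $\int W>0$, and set
\[
V(x):=\sum_{y\in\eta}W(x-y),\qquad \Lambda_n:=(-n,n)^d,\qquad R=R_n:=\Big(\frac{d\ln n}{\omega_d}\Big)^{1/d}.
\]
The length $R$ is the approximate radius of the largest empty ball in $\Lambda_n$. We consider $-\Delta+V$ on $\Lambda_n$ with Dirichlet boundary conditions. Its principal eigenvalue is $\lambda_n$, its ground state is $\phi_n>0$, and its landscape function is $L_n:=(-\Delta+V)^{-1}\one$. Let $x_n$ and $x_n'$ be measurably chosen maximum points of $\phi_n$ and $L_n$. The probability that the landscape function finds the ground state is
\[
P_n:=\PP\big[\,|x_n-x_n'|\leq3R\,\big].
\]

To describe its limit we need the second variations, at the ball, of the principal eigenvalue and of the maximum of the landscape function. For $d\geq2$ and a deformation by a spherical harmonic of degree $\ell\geq2$ they are given by
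\begin{equation}\label{ab}
\alpha_\ell:=\ell+d-1-\frac{\sqrt{\mu_d}\,J_{\ell+d/2}(\sqrt{\mu_d})}{J_{\ell+d/2-1}(\sqrt{\mu_d})},\qquad \beta_\ell:=\ell+\frac d2-1,
\end{equation}
where $J$ is the Bessel function. Both numbers are positive and $\alpha_\ell-\beta_\ell\to d/2$ (Proposition \ref{PrBall}). Let $\ell_1\leq\ell_2\leq\cdots$ list the degrees $\ell\geq2$, each repeated according to the dimension of its space of spherical harmonics, which is of order $\ell^{d-2}$. With independent standard Gaussian variables $g_i$, put
\[
\rho:=\lim_{m\to\infty}\prod_{i=1}^m\sqrt{\frac{\beta_{\ell_i}}{\alpha_{\ell_i}}}\exp\Big[\Big(1-\frac{\beta_{\ell_i}}{\alpha_{\ell_i}}\Big)\frac{g_i^2}{2}\Big],\qquad
p_d:=\EE\Big[\frac{\rho}{1+\EE'[(\rho-\rho')_+]}\Big],
\]
where $\EE'$ integrates an independent copy $\rho'$ of $\rho$. For $d=1$ the product is empty, so $p_1=1$. For $d\geq2$ the series $\sum_i(1-\beta_{\ell_i}/\alpha_{\ell_i})^2$ behaves like $\sum_\ell\ell^{d-4}$. Kakutani's theorem on product martingales \cite{Kak} therefore gives $\rho>0$ and $\EE\rho=1$ for $d=2$, and $\rho=0$ for $d\geq3$. Hence $p_d=0$ for $d\geq3$. In the plane the denominator is $\EE'\max(\rho,\rho')$ and $\rho$ is not constant, so $0<p_2<1$. A rough evaluation, which we do not use, gives $p_2\approx0.8$.

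\begin{Conjecture}\label{Co}
If $W$ is radial, then $\lim_{n\to\infty}P_n=p_d$.
\end{Conjecture}

The reason to expect this is the following. Small eigenvalues and high peaks both come from nearly spherical clearings, and the best few clearings differ by a relative amount $1/\ln n$. Each mode of the shape of such a clearing fluctuates by $(\ln n)^{-1/2}$. At second order this affects both quantities just enough to change their order. The shape should be Gaussian, with stiffnesses $\alpha_\ell$ if the clearing was selected for its eigenvalue and $\beta_\ell$ if it was selected for its peak. The variable $\rho$ is the likelihood ratio of these two laws, which are mutually singular exactly when $d\geq3$.

Our first result identifies the scale of the competition between clearings.

\begin{Theorem}\label{Th1}
There are deterministic sequences $\bar\lambda_n\sim\mu_d/R^2$ and $\bar M_n\sim R^2/(2d)$ such that
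\[
X_n:=\frac{d^2\ln n}{2}\,\ln\frac{\lambda_n}{\bar\lambda_n},\qquad Y_n:=\frac{d^2\ln n}{2}\,\ln\frac{\bar M_n}{\norm{L_n}_\infty}
\]
satisfy $\lim_n\PP[X_n>x]=\lim_n\PP[Y_n>x]=\exp(-e^x)$ for all $x\in\R$.
\end{Theorem}

In particular $\lambda_n\norm{L_n}_\infty\to\mu_d/(2d)$ in probability, as \cite{SM} suggests. Theorem \ref{Th1} is proved in Section 2, where we also compute how the two quantities respond when the obstacles are moved by a smooth flow.

The main result is the next one. It proves Conjecture \ref{Co} for every $d\neq2$, and its upper bound for $d=2$, with no symmetry assumption on $W$.

\begin{Theorem}\label{Th2}\leavevmode
\begin{itemize}
\item[i)] If $d=1$, then $P_n\to1$, and $X_n-Y_n\to0$ in probability.
\item[ii)] If $d=2$, then $\varlimsup_n P_n\leq p_2<1$.
\item[iii)] If $d\geq3$, then $P_n\to0$. Moreover $(X_n,Y_n,x_n/n,x_n'/n)$ converges in law to four independent variables, the last two uniform on $[-1,1]^d$. The number of local maxima of $L_n$ that are higher than $\sup_{B(x_n,R)}L_n$ tends to infinity in probability.
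\end{itemize}
\end{Theorem}

Thus for $d\geq3$ the highest peak says nothing, in the limit, about the position of the ground state or the fluctuation of its energy. We prove Theorem \ref{Th2} in Section 3. We never need the full law of the shape. Volume-preserving flows leave the Poisson process invariant, and averaging over them produces the Gaussian laws in finitely many modes at a time.

\begin{Remark}
We do not prove any lower bound on $P_n$ for $d=2$, and the method does not apply to lattice models. It also gives no rates. For $d=3$ the series above diverges only logarithmically, so we expect the convergence to be too slow to show in simulations.
\end{Remark}

\begin{Remark}
The description of low eigenvalues by clearings is due to Sznitman, and Section 2.1 uses a crude form of his enlargement of obstacles \cite{Szn}. The work closest to Theorem \ref{Th1} is \cite{SznGap}. There, for hard obstacles, the quantitative Faber--Krahn inequality and small dilations of the cloud give a lower bound for the spectral gap on the scale $(\ln n)^{-1-2/d}$. Moving a point configuration by a slowly varying map is familiar from arguments of Mermin--Wagner type \cite{Ric}.
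\end{Remark}

Below, $c$ and $C$ are positive constants that do not depend on $n$ or $\eta$ and may vary between occurrences. All statements are meant for $n$ large enough.

\section{Clearings and Their Deformations (Proof of Theorem \ref{Th1})}

From now on all lengths are divided by $R$. The process $\eta$ then has intensity $R^d$, the box is $\Lambda:=\Lambda_n/R$, and we put
\[
w:=R^2W(R\,\cdot),\qquad v:=\sum_{y\in\eta}w(\cdot-y),\qquad \cE(g):=\int|\nabla g|^2+vg^2,\qquad t:=\omega_dR^d=d\ln n.
\]
For a bounded Lipschitz domain $D$, let $\lambda(D)$, $\phi_D$ and $L_D$ be the principal eigenvalue, the $L^2$-normalized ground state and the landscape function of $-\Delta+v$ on $D$. Let $M(D):=\norm{L_D}_\infty$. Both functions are extended by zero, which makes them subsolutions of their equations on $\R^d$. We have $\lambda(\Lambda)=R^2\lambda_n$ and $M(\Lambda)=R^{-2}\norm{L_n}_\infty$. We write $B:=B(0,1)$ and $u_B:=(1-|x|^2)_+/(2d)$.

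\subsection{Shape of a Deep Clearing}

Tile $\R^d$ by \emph{cells}, which are cubes of side $1/R$, and call a cell occupied if it meets $\eta$. Let $k:=\lfloor\sqrt R\rfloor$, and group the cells into cubic \emph{blocks} of side $k/R$ with corners in $\G:=(k/R)\Z^d$. Let $\Omega$ be the union of the blocks with at most $k^{d-1}$ occupied cells, and $\Omega^+\supseteq\Omega$ the union of those with at most $k^{d-2/3}$.

For a constant $C_0$, let $\cO$ be the $C_0/R$-neighbourhood of $\eta$, and let $[g]^2:=\int_\cO|\nabla g|^2+R^2g^2$. We take $C_0$ as large as each estimate requires. Apply the Poincar\'e inequality on a ball of radius $C/R$ around each occupied cell and use $\int W>0$. This gives
\begin{equation}\label{loc}
[g]^2\leq C\int_{\cO'}\big(|\nabla g|^2+vg^2\big)\leq C\,\cE(g),
\end{equation}
where $\cO'$ corresponds to a larger $C_0$. In a block $Q$ outside $\Omega$ the occupied cells fill at least a fraction $1/k$. The Poincar\'e inequality on $Q$ then gives $\int_Qg^2\leq Ck\big(\int_{Q\cap\cO}g^2+(k/R)^2\int_Q|\nabla g|^2\big)$, and summing over $Q$,
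\begin{equation}\label{poin}
\int_{\Omega^c}g^2\leq CR^{-1/2}\cE(g).
\end{equation}

We say that $\eta$ is \emph{good at $x$} if $|\Omega\cap B(x,R)|\leq\omega_d+R^{-1/4}$, and \emph{very good at $x$} if the same bound holds for $|\Omega^+\cap B(x,2R)|$. A block lies in $\Omega^+$ with probability at most
\[
\sum_{j\leq k^{d-2/3}}\binom{k^d}{j}e^{-(k^d-j)}\leq\exp\big(-k^d(1-CR^{-1/3}\ln R)\big).
\]
If $\eta$ is not very good at $x$, this happens to $\lceil(\omega_d+R^{-1/4})(R/k)^d\rceil$ of the blocks that meet $B(x,2R)$. These can be chosen in at most $\exp(CR^{d/2}\ln R)$ ways, so
\begin{equation}\label{good}
\PP[\eta\text{ is not very good at }x]\leq\exp\big(-t-\tfrac12R^{d-1/4}\big).
\end{equation}

A point $z\in\G$ is a \emph{center} if it maximizes $z'\mapsto|\Omega\cap B(z',1)|$ over $\G\cap B(z,10)$, with ties broken lexicographically. Distinct centers are at distance at least $10$. For $z\in\G$ we abbreviate $\lambda(z):=\lambda(B(z,2))$ and $M(z):=M(B(z,2))$.

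We shall use two known facts. The first is Talenti's comparison \cite{Tal}. If $\psi\geq0$ is a bounded, compactly supported $H^1$ function with $-\Delta\psi\leq K$, then
\begin{equation}\label{tal}
\int\psi\geq\int\Big(\norm{\psi}_\infty-\frac{K|x|^2}{2d}\Big)_+dx.
\end{equation}
Indeed, testing with $(\psi-s)_+$ and using the isoperimetric inequality shows that $(|\{\psi>s\}|/\omega_d)^{2/d}$ decreases at rate at least $2d/K$ for $0<s<\norm\psi_\infty$.

The second is the stability theorem of \cite{BDV}. For a bounded open set $O\subset\R^d$, $d\geq2$, let $\mu(O)$ be the principal eigenvalue of $-\Delta_O$ and let $\tau(O):=\int(-\Delta_O)^{-1}\one$. Then both
\[
|O|^{2/d}\mu(O)-|B|^{2/d}\mu(B)\qquad\text{and}\qquad |B|^{-1-2/d}\tau(B)-|O|^{-1-2/d}\tau(O)
\]
are at least $c\inf_{B'}(|O\triangle B'|/|O|)^2$, where $B'$ ranges over the balls of volume $|O|$.

\begin{Proposition}\label{PrShape}
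Let $D$ be a bounded Lipschitz domain, and assume one of the following:
\[
\text{\rm(a)}\ \ f=\phi_D\text{ and }\lambda(D)\leq\mu_d+R^{-1/2};\qquad \text{\rm(b)}\ \ f=L_D\text{ and }M(D)\geq\tfrac1{2d}-R^{-1/2}.
\]
If $\eta$ is good at a maximum point $x_0$ of $f$, there is a center $z$ with $|x_0-z|\leq1+R^{-c}$ such that:
\begin{itemize}
\item[i)] $|(\Omega\cap B(x_0,R))\triangle B(z,1)|\leq R^{-c}$.
\item[ii)] Let $D'$ be any bounded Lipschitz domain. For $1+R^{-c}\leq|x-z|\leq R/4$ we have
\[
L_{D'}(x)\leq R^{-c}(1+M(D')),\qquad\text{and}\qquad\phi_{D'}(x)\leq e^{-R^c}\norm{\phi_{D'}}_\infty\ \text{ if }\lambda(D')\leq2\mu_d.
\]
On $B(z,3/2)$ we have $L_{D'}\leq M(z)+e^{-R^c}M(D')$.
\item[iii)] In case {\rm(a)}, $\lambda(D)\geq\mu_d-R^{-c}$ and $\lambda(z)\leq\lambda(D)+e^{-R^c}$. In case {\rm(b)}, $M(D)\leq\frac1{2d}+R^{-c}$ and $M(z)\geq M(D)-e^{-R^c}$.
\end{itemize}
The constant $c$ does not depend on $D$ or $D'$.
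\end{Proposition}

\begin{proof}
Divide $f$ by $f(x_0)$, so that $0\leq f\leq1$ and $-\Delta f+vf\leq C$. The mean value inequality bounds $\int_{B(x_0,1/2)}f^2$ from below, and Caccioppoli's inequality gives $\cE(\chi f)\leq C\int\chi^2+|\nabla\chi|^2$ for any cutoff $\chi$. Set
\[
H:=R^{1/(100d)},\qquad\delta:=R^{-1/10},\qquad O:=\{f>\delta\}\cap B(x_0,H^2).
\]
By \eqref{poin}, $|O\setminus\Omega|\leq C\delta^{-2}R^{-1/2}H^{2d}\leq R^{-1/4}$. Hence $|O|\leq\omega_d+2R^{-1/4}$.

In case (a) take $\chi:=(e^{-|x-x_0|/H}-e^{-H})_+$. Then
\[
\cE(\chi f)=\lambda(D)\norm{\chi f}_2^2+\norm{f\nabla\chi}_2^2\leq(\lambda(D)+3H^{-2})\norm{\chi f}_2^2.
\]
The function $(\chi f-\delta)_+\in H_0^1(O)$ is within $C\delta H^d$ of $\chi f$ in $L^2$, so $\mu(O)\leq\mu_d+R^{-c}$. In case (b) take $\psi:=(f-\delta-|x-x_0|^2/H^2)_+\in H_0^1(O)$. It satisfies $-\Delta\psi\leq2d+R^{-c}$ and $\psi(x_0)=1-\delta$. The maximum principle and \eqref{tal} give $\tau(O)\geq\tau(B)-R^{-c}$.

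In both cases the stability theorem gives $|O\triangle B(y,1)|\leq R^{-c}$ for some $y$. For $d=1$ this is elementary: if the longest component of $O$ has length $l$, then $\mu(O)=\pi^2/l^2$ and $\tau(O)\leq l^2|O|/12$. Since $\eta$ is good at $x_0$, i) holds with $y$ in place of $z$. The maximizer $z$ of $|\Omega\cap B(\cdot,1)|$ over $\G\cap B(y,20)$ is then within $CR^{-c}$ of $y$. So it is a center and satisfies i).

Let $A:=\{1<|x-z|<R/2\}$. We use \eqref{poin} on $A\setminus\Omega$, and the H\"older and Sobolev inequalities on $A\cap\Omega$, which has measure at most $R^{-c}$. They give $\lambda(A)\geq R^{c_1}$ for some $c_1>0$. Let $\mathrm E_x$ refer to Brownian motion with generator $\Delta$, and let $s:=R^{-c_1/2}$. For $1+R^{-c_1/8}\leq|x-z|\leq R/4$ we distinguish whether or not the path leaves $A$ by time $s$, and obtain
\begin{equation}\label{kill}
\mathrm E_x\big[e^{-\int_0^sv}\big]\leq Ce^{-cR^{c_1/4}}+Cs^{-d/4}|A|^{1/2}e^{-s\lambda(A)/2}\leq e^{-R^c}.
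\end{equation}
The Feynman--Kac formula at time $s$ gives the first two bounds in ii). They force $|x_0-z|\leq1+R^{-c}$, because we already know that $|x_0-z|\leq H^2+2$. If $T$ is the exit time of $B(z,2)$, then $L_{D'}(x)\leq M(z)+M(D')\mathrm E_x[e^{-\int_0^Tv}]$. The third bound follows from the strong Markov property at the sphere $|x-z|=3/2$, from \eqref{kill}, and from the bound $Ce^{-c/s}$ on the probability of travelling a distance $1/2$ in time $s$.

For iii) in case (a), let $\psi:=(f-e^{-R^c})_+\one_{B(z,2)}$. By ii) it is supported in $B(z,1+R^{-c})$, and $\norm\psi_2\geq c$. It satisfies $\cE(\psi)\leq\lambda(D)\int f\psi\leq(\lambda(D)+Ce^{-R^c})\norm\psi_2^2$, which gives both claims. In case (b), the first claim follows from ii) and the maximum principle in $B(z,1+R^{-c})$. The second follows from the last bound in ii).
\end{proof}

Call a center $z$ \emph{$\lambda$-deep} if $\lambda(z)\leq\mu_d+R^{-2/3}$, \emph{$M$-deep} if $M(z)\geq\frac1{2d}-R^{-2/3}$, and \emph{deep} in either case. Call $\eta$ \emph{typical} if it is very good at $0$ and every cell meeting $B(0,5)$ has at most $\ln R$ points. Put $r:=1/\ln R$ and $U:=B(0,3)$.

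\begin{Proposition}\label{PrH1}
Let $\eta$ be typical, with a center $z\in B(0,r)$. Assume that $z$ is $\lambda$-deep and $f=\phi_U$, or that $z$ is $M$-deep and $f=L_U$. Let $f_0$ be the corresponding function for $-\Delta$ on $B(z,1)$. Then, for every fixed $C_0$,
\[
\norm{f-f_0}_{H^1}+\norm{\sqrt v f}_2+[f]\leq R^{-c}.
\]
\end{Proposition}

\begin{proof}
Proposition \ref{PrShape} applies to $D=U$. Its center is at distance less than $10$ from $z$, so it is $z$. Since $f$ is bounded, there is $\delta=R^{-c}$ such that $\psi:=(f-\delta)_+\in H_0^1(B')$, where $B':=B(z,1+\delta)$. Let $f_0'$ be the analogue of $f_0$ for $B'$, so that $\norm{f_0-f_0'}_{H^1}\leq C\sqrt\delta$. We have
\[
\cE(f)=\norm{\nabla\psi}_2^2+e,\qquad e:=\norm{\nabla(f-\psi)}_2^2+\int vf^2.
\]
In the first case $\cE(f)\leq\mu_d+R^{-2/3}$ and $1-C\delta\leq\norm\psi_2\leq1$. The spectral gap of $B'$ then gives $e+\norm{\nabla(\psi-f_0')}_2^2\leq C\delta$. In the second case the same bound follows from \eqref{tal} and
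\[
\tau(B)-C\delta\leq\int f=2\int f-\cE(f)\leq\tau(B')-\norm{\nabla(\psi-f_0')}_2^2-e+C\delta.
\]
This bounds the first two terms. Proposition \ref{PrShape} i) and the definition of $\Omega$ give $|\cO'\cap B(z,1)|\leq R^{-c}$. As $\nabla f_0$ is bounded, \eqref{loc} bounds the third term.
\end{proof}

\subsection{Deformation of a Deep Clearing}

Fix $m\geq0$ real spherical harmonics $S_1,\dots,S_m$, orthonormal for the uniform probability on the sphere, whose degrees we again call $\ell_i\geq2$. For $d=1$ take $m=0$. Choose smooth functions $\vartheta_0$ and $\vartheta$ of $|x|$. The first vanishes on $[0,1/2]$ and equals $1$ on $[2/3,\infty)$. The second is supported in $(1/2,2)$ and equals $1$ near $1$. With $\nabla_S$ the gradient on the unit sphere, define
\[
\xi_0:=\frac{\vartheta_0\,x}{d|x|^d},\qquad \xi_i:=\vartheta\,S_i\,\frac{x}{|x|^d}+\frac{\vartheta'\,|x|^{2-d}}{\ell_i(\ell_i+d-2)}\nabla_SS_i\quad(1\leq i\leq m).
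\]
The fields $\xi_1,\dots,\xi_m$ are divergence free, and so is $\xi_0$ outside $B(0,2/3)$. Writing $\exp$ for the time-one flow, set
\[
\Psi_q:=\exp\Big(\sum_{i=1}^mb_i\xi_i\Big)\circ\exp(s\xi_0),\qquad q=(b,s)\in\R^m\times\R.
\]
Let $\hat\lambda_q$ and $\hat u_q$ be the principal eigenvalue and the landscape function of $-\Delta$ on $\Psi_q(B)$. The following classical computation is carried out in Appendix A.

\begin{Proposition}\label{PrBall}
Up to errors $O(|b|^3+|b||s|+s^2)$,
\[
\ln\frac{\hat\lambda_q}{\mu_d}=-\frac{2s}d+2\sum_i\alpha_{\ell_i}b_i^2,\qquad-\ln\big(2d\,\hat u_q(0)\big)=-\frac{2s}d+2\sum_i\beta_{\ell_i}b_i^2.
\]
At $q=0$ we have $\partial_{b_i}\hat u_q=|x|^{\ell_i}S_i/d$ in $B$. Moreover $\alpha_\ell>0$ for $\ell\geq2$, and $\alpha_\ell-\beta_\ell\to d/2$.
\end{Proposition}

The deformations that matter are
\[
\Phi_\theta:=\Psi_{(\epsilon a,\,\sigma/t)},\qquad\theta=(a,\sigma)\in\R^m\times\R,\qquad\epsilon:=(2dt)^{-1/2}.
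\]
For bounded $\theta$ they move each point by at most $C/R$. The Jacobian of $\Phi_\theta$ is $1+O(1/t)$ and equals $1$ outside $B(0,3/4)$. Also $|\Phi_\theta(B)|=|B|+\sigma R^{-d}$. The formula for changing the intensity of a Poisson process therefore gives, for every event $E$,
\begin{equation}\label{RN}
\PP[E]=\EE\big[\one_E(\Phi_\theta\eta)\,Z_\theta\big],\qquad Z_\theta:=e^{-\sigma}\prod_{y\in\eta}\det D\Phi_\theta(y).
\end{equation}

The next proposition is the core of the article. It says nothing about the terms linear in $a$, which may be large. Only the quadratic terms will be needed.

\begin{Proposition}\label{PrExp}
Fix a compact $K\subset\R^{m+1}$. Suppose that for some $\theta_0\in K$ the configuration $\Phi_{\theta_0}\eta$ is typical and has a deep center $z\in B(0,r)$. Then for every $\theta\in K$ we have $Z_\theta=e^{-\sigma}+o(1)$, and $\Phi_\theta\eta$ has a center $z_\theta\in B(0,r+r^2)$. Its values, computed with $\Phi_\theta\eta$, satisfy
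\begin{align*}
\frac{dt}2\ln\lambda(z_\theta)&=-\sigma+\frac12\sum_i\alpha_{\ell_i}a_i^2+\mathsf x(a)+o(1)&&\text{if $z$ is $\lambda$-deep},\\
-\frac{dt}2\ln M(z_\theta)&=-\sigma+\frac12\sum_i\beta_{\ell_i}a_i^2+\mathsf y(a)+o(1)&&\text{if $z$ is $M$-deep}.
\end{align*}
Here $\mathsf x,\mathsf y:\R^m\to\R$ may depend on $n$, $\eta$ and $\theta_0$. The function $\mathsf x$ is affine. The function $\mathsf y$ is concave, and it is affine if $d=2$. The errors are uniform in $\eta$, $\theta_0$ and $\theta$.
\end{Proposition}

\begin{proof}
It suffices to argue along an arbitrary sequence of $\eta$ and $\theta_0=(a_0,\sigma_0)$ with $n\to\infty$. In this proof $v$, $\cE$, $\cO$, and the functions $f,f_0$ of Proposition \ref{PrH1}, refer to $\eta_0:=\Phi_{\theta_0}\eta$. Let $q_0:=(\epsilon a_0,\sigma_0/t)$ and $\Gamma_q:=\Psi_{q_0+q}\circ\Psi_{q_0}^{-1}$. These maps are the identity on $B(0,1/2)$ and converge smoothly to $\Psi_q$. We have $\Phi_\theta\eta=\Gamma_q\eta_0$ for
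\begin{equation}\label{range}
b=\epsilon(a-a_0)=O(\epsilon),\qquad s=(\sigma-\sigma_0)/t=O(\epsilon^2).
\end{equation}
For two functions of $q$ we write $F\approx F'$ if, in the range \eqref{range}, $F-F'=e_0+e_1\cdot b+o(\epsilon^2)$, where $e_0$ and $e_1$ do not depend on $q$ and tend to $0$.

Pull back to $U$ the operator on $\Gamma_q(U)$ with obstacles $\Gamma_q\eta_0$. With $j_q:=\det D\Gamma_q$, we obtain the form $\cE_q+\cD_q$ on $H_0^1(U)\subset L^2(j_q\,dx)$, where
\begin{align*}
\cE_q(g)&:=\int|(D\Gamma_q)^{-\top}\nabla g|^2j_q+\int vg^2,\\
\cD_q(g,g')&:=\sum_{y\in\eta_0}\int w(\zeta)\Big[(gg')\big(\Gamma_q^{-1}(\Gamma_qy+\zeta)\big)-(gg')(y+\zeta)\Big]d\zeta.
\end{align*}

\emph{Step 1: the form $\cE_q$.} Define $G_q$ by $\cE_q(G_qh,g)=\int hg\,j_q$ for all $g\in H_0^1(U)$. As a map from $L^2(U)$ to $H_0^1(U)$ with the norm $\cE^{1/2}$, it is smooth in $q$ near $0$, with derivatives bounded uniformly in $n$.

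Fix a small $q$, and let $h$ converge weakly in $L^2$ as $n\to\infty$. Then $G_qh$ is bounded in $H_0^1(U)$. Its limit points lie in $H_0^1(B)$, by \eqref{poin} and Proposition \ref{PrShape} i). For $g\in C_c^\infty(B)$, Proposition \ref{PrH1} shows that $gf/f_0\to g$ in $H^1$ and $\int v(gf/f_0)^2\to0$. Testing with $gf/f_0$ identifies every limit point as the pulled-back solution of the Poisson equation on $\Psi_q(B)$. By Rellich's theorem, $G_q$ thus converges in norm on $L^2(U)$ to the pulled-back Green operator of $\Psi_q(B)$.

It follows that the principal eigenvalue $\lambda_q$ of $\cE_q$ is uniformly isolated. So $\lambda_q$ and its eigenfunction $\phi_q$ are smooth in $q$ with uniform bounds, and $\lambda_q\to\hat\lambda_q$. By the Arzel\`a--Ascoli theorem the derivatives converge as well. The same argument applies to $\langle h,G_q\one\rangle$ if $h\to h_\infty$ in $L^2$ with supports in $B(0,1/2)$. Taylor's formula gives
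\begin{equation}\label{step1}
\lambda_q\approx\hat\lambda_q,\qquad\langle h,G_q\one\rangle\approx\langle h_\infty,\hat u_q\rangle.
\end{equation}

\emph{Step 2: the form $\cD_q$.} For $\zeta$ in the support of $w$, the first two derivatives of $\Gamma_q^{-1}(\Gamma_qy+\zeta)$ in $q$ are $O(|\zeta|)=O(1/R)$. Also $w\leq CR^2$, and at most $C\ln R$ obstacles overlap. Differentiating under the integral gives
\begin{equation}\label{D}
\begin{aligned}
|\cD_q(g,g')-\cD_{q'}(g,g')|&\leq C(\ln R)\,|q-q'|\,[g][g'],\\
|\nabla_b^2\cD_{(b,0)}(g,g')|&\leq C(\ln R)\,[g]_2[g']_2,
\end{aligned}
\end{equation}
where $[g]_2^2:=[g]^2+R^{-2}\int_{\cO\cap B(0,5/2)}|\nabla^2g|^2$. In the second line we used that $\Gamma_{(b,0)}$ is the identity outside $B(0,2)$.

Suppose that $g=G_0h$ with $\norm h_2\leq C$ and $|g|\leq Cf$. In $U$ we have $|\Delta g|\leq CR^2(\ln R)|g|+|h|$. Caccioppoli's inequality and the interior $H^2$ estimate on balls of radius $C/R$ give
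\[
[g]_2^2\leq C(\ln R)^2R^2\int_{\cO'}f^2+CR^{-2}\leq R^{-c},
\]
by Proposition \ref{PrH1}. Since $\cD_0=0$, \eqref{D} shows that $\cD_q(g,g')\approx0$ for any two such functions.

Mark with a tilde the objects associated with $\cE_q+\cD_q$. By \eqref{loc} and \eqref{D}, in the range \eqref{range} the difference $\tilde G_q-G_0$ has norm $O(\epsilon\ln R)$ from $L^2$ to $\cE^{1/2}$. If $z$ is $\lambda$-deep, then $\phi_q$ and $\tilde\phi_q$ are therefore within $O(\epsilon\ln R)$ of $f=\phi_U$ in the norm $\cE^{1/2}$. Using \eqref{D} and $[f]\leq R^{-c}$, we find
\[
(\tilde\lambda_q-\lambda_q)\int\phi_q\tilde\phi_q\,j_q=\cD_q(\phi_q,\tilde\phi_q)=\cD_q(f,f)+o(\epsilon^2).
\]
The integral is $1+O(\epsilon\ln R)$ and the right side is $O(\epsilon R^{-c})$. Hence $\tilde\lambda_q\approx\hat\lambda_q$. Since $\hat\lambda_q=\mu_d+O(\epsilon^2)$, this relation passes to the logarithms. By Proposition \ref{PrBall}, $\frac{dt}2\ln\tilde\lambda_q$ has the first expansion of the statement.

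Now let $z$ be $M$-deep, so that $f=G_0\one$, and put $u_q:=\tilde G_q\one$. Take $h$ as in \eqref{step1} with $0\leq h\leq C$. Then $0\leq G_0h\leq Cf$, and in the same way
\[
\langle h,u_q-G_q\one\rangle=-\cD_q(G_qh,u_q)=-\cD_q(G_0h,f)+o(\epsilon^2).
\]
Therefore
\begin{equation}\label{step2}
\langle h,u_q-f\rangle\approx\langle h_\infty,\hat u_q-u_B\rangle.
\end{equation}

\emph{Step 3: the maximum of $u_q$.} Let $\chi$ be a smooth radial probability density supported in $B(0,1/5)$, and let $\kappa:=\frac1{2d}\int|\zeta|^2\chi(\zeta)\,d\zeta$. Every landscape function satisfies $L\leq\chi*L+\kappa$. The landscape functions $u_q\circ\Gamma_q^{-1}$ converge to $u_B$ in $L^2$. Taking $\chi$ of small support, we see that their maxima tend to $1/(2d)$. We also see that the set $\mathcal M$ of all their maximum points, for $\theta\in K$, shrinks to $0$.

Now fix $\chi$. For $x\in B(0,1/5)$, run a Brownian motion from $x$, killed at rate $v$, until it leaves $B(x,|\zeta|)$, where $\zeta$ is independent with density $\chi$. Its final position has a density $h_x$ with $0\leq h_x\leq\chi(\cdot-x)$. The deformation does not change the potential in $B(0,2/5)$, so
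\[
u_q(x)-f(x)=\langle h_x,u_q-f\rangle,\qquad f(x)\leq\langle h_x,f\rangle+\kappa.
\]
Let $x\in\mathcal M$. The first relation gives $f(x)\to1/(2d)=\langle\chi,u_B\rangle+\kappa$. The second then gives $\langle\chi(\cdot-x)-h_x,u_B\rangle\to0$, so $h_x\to\chi$ in $L^2$. By \eqref{step2} and the mean value property of $\hat u_q-u_B$, we get $u_q(x)\approx\hat u_q(0)$, uniformly for $x\in\mathcal M$. So by Proposition \ref{PrBall} there are affine functions $\mathsf y_x$ with
\[
-\frac{dt}2\ln u_q(x)=-\sigma+\frac12\sum_i\beta_{\ell_i}a_i^2+\mathsf y_x(a)+o(1).
\]
For each $n$ their coefficients are bounded in $x$. Hence $\mathsf y:=\inf_{x\in\mathcal M}\mathsf y_x$ is finite and concave, and $-\frac{dt}2\ln\norm{u_q}_\infty$ has the second expansion of the statement.

Let $d=2$. On a disc of radius $1/R$ centered at a point of $\eta_0$, the average of $f$ is at most $C[f]$, and that of $|f-f_0|$ is at most $C\sqrt{\ln R}\,\norm{f-f_0}_{H^1}$. By Proposition \ref{PrH1}, $\eta_0$ therefore has no point in $B(0,1/2)$. So $u_q-u_B$ is harmonic in $B(0,2/5)$, and $\nabla^2u_q\to-I/2$ uniformly near $0$. Now $h_x=\chi(\cdot-x)$, and \eqref{step2} with Proposition \ref{PrBall} gives
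\[
u_q-f=\frac12\sum_ib_i|x|^{\ell_i}S_i+o(\epsilon)\qquad\text{uniformly on }B(0,1/5).
\]
The error is harmonic and all $\ell_i\geq2$. Hence $\nabla u_q(x_0)=o(\epsilon)$ at the maximum point $x_0$ of $f$. By strict concavity $\norm{u_q}_\infty=u_q(x_0)+o(\epsilon^2)$, and we may take $\mathsf y=\mathsf y_{x_0}$.

\emph{Step 4: the centers and the density.} From $\eta_0$ to $\Phi_\theta\eta$ each point moves by at most $C/R$. A block with at most $k^{d-1}$ occupied cells for $\Phi_\theta\eta$ thus has at most $Ck^{d-1}$ for $\eta_0$. This means that $\Omega(\Phi_\theta\eta)\subseteq\Omega^+(\eta_0)$, so $\Phi_\theta\eta$ is good at every point of $D:=\Gamma_q(U)$. By the previous steps the deformation changes the eigenvalue, or the maximum, by $O(1/R)$. Hence Proposition \ref{PrShape} applies to $D$ and provides $z_\theta$.

Up to measure $R^{-c}$, both $B(z,1)$ and $B(z_\theta,1)$ lie in $\Omega^+(\eta_0)\cap B(0,2R)$, which has measure at most $\omega_d+R^{-1/4}$. So $|z_\theta-z|\leq CR^{-c}\leq r^2$ and $B(z_\theta,2)\subset D$. By domain monotonicity and Proposition \ref{PrShape} iii), we can replace $\tilde\lambda_q$ by $\lambda(z_\theta)$, or $\norm{u_q}_\infty$ by $M(z_\theta)$, with an error $e^{-R^c}$.

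Finally, Proposition \ref{PrShape} i) and typicality show that $\eta_0$ has at most $R^{d-c}\ln R=o(t)$ points in $B(0,4/5)$. So $\eta$ has $o(t)$ points in $B(0,3/4)$, and $Z_\theta=e^{-\sigma}+o(1)$.
\end{proof}

\subsection{Poisson Limit}

Let $N:=\#(\G\cap\Lambda)$, so that $R^{-d}e^t\leq N\leq e^t$. Define the quantiles
\begin{align*}
\bar\lambda&:=\inf\{s\mid N\,\PP[0\text{ is a center},\ \lambda(0)\leq s]\geq1\},\\
\bar M&:=\sup\{s\mid N\,\PP[0\text{ is a center},\ M(0)\geq s]\geq1\}.
\end{align*}
The ball $B(0,1-R^{-3/4})$ is empty with probability at least $\exp(-t+cR^{d-3/4})$. If it is empty and $\eta$ is very good at $0$, Proposition \ref{PrShape} with $D=B(0,2)$ gives a center in $B(0,4)$ with $\lambda(z)\leq\mu_d+CR^{-3/4}$ and $M(z)\geq\frac1{2d}-CR^{-3/4}$. We combine this with stationarity and \eqref{good}, and use Proposition \ref{PrShape} iii) for the opposite bounds. The result is
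\[
\mu_d-R^{-c}\leq\bar\lambda\leq\mu_d+CR^{-3/4},\qquad\tfrac1{2d}-CR^{-3/4}\leq\bar M\leq\tfrac1{2d}+R^{-c}.
\]
We take $\bar\lambda_n:=R^{-2}\bar\lambda$ and $\bar M_n:=R^2\bar M$, and set
\begin{gather*}
X(z):=\frac{dt}2\ln\frac{\lambda(z)}{\bar\lambda},\qquad Y(z):=\frac{dt}2\ln\frac{\bar M}{M(z)},\\
\nu_n(\cdot):=N\,\PP[0\text{ is a center},\ (X(0),Y(0))\in\cdot\,].
\end{gather*}
A center with $X(z)\leq C$ is $\lambda$-deep, and one with $Y(z)\leq C$ is $M$-deep. Write $\nu_n(x,y)$ for the mass of $\{X\leq x,\,Y\leq y\}$, where one of $x,y$ may be $+\infty$.

Let $E(x,y)$ be the event that $\eta$ is typical and some center in $B(0,r)$ has $X\leq x$ and $Y\leq y$. Let $E'(x,y)$ be the event that some center in $B(0,r+r^2)$ has these two properties. With $N_r:=\#(\G\cap B(0,r))$, we claim that
\begin{equation}\label{E}
\frac N{N_r}\PP[E'(x,y)]=(1+o(1))\nu_n(x,y),\qquad\frac N{N_r}\PP[E(x,y)]=(1+o(1))\nu_n(x,y)+o(1).
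\end{equation}
The first relation holds because the ball contains at most one center. For the second, let $E_0$ be the event $E(x,y)$ without typicality. It is preserved by removing points, as long as no cell is emptied. For a cell $Q$ and $j:=\lfloor\ln R\rfloor$, the Mecke formula gives
\[
j!\,\PP[E_0,\ \#(\eta\cap Q)>j]\leq\EE\sum_{\text{distinct }y_1,\dots,y_j\in\eta\cap Q}\one_{E_0}(\eta\setminus\{y_1,\dots,y_j\})=\PP[E_0].
\]
Since $R^d/j!\to0$, this and \eqref{good} prove \eqref{E}.

\begin{Proposition}\label{PrNu}
For all real $x,y,\sigma$ we have $\nu_n(x,\infty)\to e^x$, $\nu_n(\infty,y)\to e^y$, and
\[
\nu_n(x+\sigma,y+\sigma)-e^\sigma\nu_n(x,y)\to0.
\]
\end{Proposition}

\begin{proof}
Fix $\delta>0$, and use Proposition \ref{PrExp} with $m=0$ and $\theta_0=0$. It shows that $\Phi_\sigma$ maps $E(x,y)$ into $E'(x-\sigma+\delta,y-\sigma+\delta)$. By \eqref{RN} and \eqref{E},
\[
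\nu_n(x-\sigma+\delta,y-\sigma+\delta)\geq(e^{-\sigma}-o(1))\,\nu_n(x,y)-o(1)
\]
for $\sigma$ of either sign. By definition $\nu_n(-\delta,\infty)<1\leq\nu_n(0,\infty)$. So the limit points of $\nu_n(x,\infty)$ lie in $[e^{x-\delta},e^{x+2\delta}]$. This proves the first claim, and the second is identical. These two limits let us remove $\delta$ from the inequality. Using it for $\sigma$ and $-\sigma$ gives the third claim.
\end{proof}

Every subsequence thus has a further subsequence along which $\nu_n$ converges vaguely on $[-\infty,\infty]^2\setminus\{(\infty,\infty)\}$. We fix such a subsequence for the rest of the article and call the limit $\nu$. It satisfies
\begin{equation}\label{nu}
\nu(x,\infty)=e^x,\qquad\nu(\infty,y)=e^y,\qquad\nu(x+\sigma,y+\sigma)=e^\sigma\nu(x,y).
\end{equation}
Let $\Pi$ be a Poisson process whose intensity is the product of the uniform law on $[-1,1]^d$ with $\nu$. It has a unique point with the least $X$ and a unique point with the least $Y$. Let $p(\nu)$ be the probability that these points coincide.

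\begin{Proposition}\label{PrPois}
Along the subsequence, $(x_n/n,X_n)$ and $(x_n'/n,Y_n)$ converge jointly in law to the corresponding coordinates of these two points of $\Pi$, and $P_n\to p(\nu)$.
\end{Proposition}

\begin{proof}
Fix $x\in\R$. Proposition \ref{PrShape} with $D=B(z,2)$, \eqref{good} and Proposition \ref{PrNu} give
\[
\PP[\min(X(z),Y(z))\leq x]\leq R^C/N\qquad\text{for all }z\in\G.
\]
Distinct centers have disjoint balls $B(\cdot,2)$. The probability that two given sites are both centers with $\min(X,Y)\leq x$ is therefore at most $R^{2C}/N^2$. Whether $z$ is a center, and its two values, depend only on $\eta\cap B(z,15)$. Both error terms of the Poisson approximation for locally dependent indicators \cite{AGG} are thus $O(R^C/N)$. Hence the points $(Rz/n,X(z),Y(z))$, with $z$ running over the centers in $\Lambda$, converge in law to $\Pi$.

With probability tending to $1$, $\eta$ is good at every point of $\Lambda$, by \eqref{good}. Also, with probability tending to $1$, no center within distance $5$ of $\partial\Lambda$ has $\min(X,Y)\leq x$. As $x$ is arbitrary, domain monotonicity gives $X_n\leq\min_zX(z)$ with probability tending to $1$. Proposition \ref{PrShape} with $D=\Lambda$ then gives a center $z$ with $|x_n/R-z|\leq1+R^{-c}$ and $X(z)\leq X_n+o(1)$. The two least values of $X$ in $\Pi$ are distinct, so with probability tending to $1$ this center is the minimizer. The same holds for $Y_n$ and $x_n'$. On these events $|x_n-x_n'|\leq3R$ if and only if the two centers coincide.
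\end{proof}

By \eqref{nu}, each of the two minima of $\Pi$ exceeds $x$ with probability $\exp(-e^x)$, whatever the subsequence. This proves Theorem \ref{Th1}.

\section{Location of the Two Maxima}

It remains to understand $\nu$. We first bound it from above for $d\geq2$. Fix harmonics $S_1,\dots,S_m$ as in Section 2.2. If $d\geq3$ we require $\alpha_{\ell_i}\geq\beta_{\ell_i}$ for all $i$, which excludes only finitely many degrees. Let $\gamma_\alpha$ and $\gamma_\beta$ be the centered Gaussian product densities on $\R^m$ with variances $1/\alpha_{\ell_i}$ and $1/\beta_{\ell_i}$. The function
\[
\Theta(F_1,F_2):=\int_{\R^m}\min(F_1\gamma_\alpha,F_2\gamma_\beta),\qquad F_1,F_2\geq0,
\]
is continuous, nondecreasing, concave and homogeneous of degree one.

\begin{Proposition}\label{PrJoint}
For all real $x,y$ we have $\nu(x,y)\leq\Theta(e^x,e^y)$.
\end{Proposition}

We prove this by averaging a deterministic inequality over $\eta$. Let $\fm:=e^{-\sigma}da\,d\sigma$ and $K_T:=[-T,T]^{m+1}$. For $\mathsf x$ affine and $\mathsf y$ concave (affine if $d=2$), consider the sets
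\[
\mathsf X:=\Big\{\sigma\geq\tfrac12\sum\alpha_{\ell_i}a_i^2+\mathsf x(a)\Big\},\qquad\mathsf Y:=\Big\{\sigma\geq\tfrac12\sum\beta_{\ell_i}a_i^2+\mathsf y(a)\Big\}.
\]

\begin{Proposition}\label{PrOrbit}
For every $\delta>0$ there is $T'$ such that, for all $T>0$ and all such $\mathsf x,\mathsf y$,
\[
\fm(\mathsf X\cap\mathsf Y\cap K_T)\leq\Theta(F_1,F_2)+\delta(F_1+F_2),
\]
where $F_1:=\fm(\mathsf X\cap K_{T+T'})$ and $F_2:=\fm(\mathsf Y\cap K_{T+T'})$.
\end{Proposition}

\begin{proof}
We first prove the version without cubes: if $\fm(\mathsf Y)<\infty$, then
\begin{equation}\label{full}
\fm(\mathsf X\cap\mathsf Y)\leq\Theta(\fm(\mathsf X),\fm(\mathsf Y)).
\end{equation}
After integrating out $\sigma$, the left side is $\int\min(\fm(\mathsf X)f_1,\fm(\mathsf Y)f_2)$, where $f_1\propto e^{-\mathsf x}\gamma_\alpha$ and $f_2\propto e^{-\mathsf y}\gamma_\beta$ are probability densities. The set $A:=\{\fm(\mathsf X)\gamma_\alpha\leq\fm(\mathsf Y)\gamma_\beta\}$ has the form $\{\sum(\alpha_{\ell_i}-\beta_{\ell_i})a_i^2\geq\text{const}\}$. It suffices to translate $f_1$ and $f_2$ by a common vector so that
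\[
\int_Af_1\leq\int_A\gamma_\alpha,\qquad\int_Af_2\geq\int_A\gamma_\beta.
\]

If $d\geq3$, translate so that $f_1=\gamma_\alpha$. The ratio $f_2/\gamma_\beta$ is still convex. Its average over all sign changes of the coordinates is therefore nondecreasing in each $|a_i|$, and so is $\one_A$. Harris' inequality for the independent variables $|a_i|$ under $\gamma_\beta$ gives the second bound.

If $d=2$, both densities are Gaussian. Center $f_1$ in the coordinates with $\alpha_{\ell_i}\geq\beta_{\ell_i}$, and center $f_2$ in the others. The absolute value of a Gaussian variable increases stochastically with the absolute value of its mean, which gives both bounds. This proves \eqref{full}.

Now suppose that the proposition fails for some $\delta$, along a sequence with $T'\to\infty$. Choose $s$ with $(2m+1)e^{-s}<\delta$. Every point of $\mathsf X$ that is far enough from the vertex of this paraboloid stays in $\mathsf X$ under one of the translations $(0,-s)$ and $(\pm e_i,-s)$, where $e_i$ are the coordinate vectors. Each of them multiplies $\fm$ by $e^s$. So such points of $K_T$ have total mass at most $\delta F_1$, and the vertex must be at bounded distance from $K_T$.

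Translate the vertex to the origin, which multiplies all masses by the same factor. Now $\mathsf X$ is fixed and the translated outer cubes exhaust $\R^{m+1}$. Moreover
\[
F_1\to\fm(\mathsf X),\qquad F_2\leq F_1/\delta,\qquad\fm(\mathsf X\cap\mathsf Y)\geq\delta F_1.
\]
A concave function is at most its value at a given point on some half-space through that point. The bound on $F_2$ therefore bounds $\mathsf y$ from below, locally uniformly. The last inequality bounds $\mathsf y$ from above at some point of a fixed ball. By concavity, a subsequence of the functions $\mathsf y$ converges locally uniformly. By Fatou's lemma for $F_2$ and dominated convergence for $\fm(\mathsf X\cap\mathsf Y)$, the limit contradicts \eqref{full}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PrJoint}]
For an event $E$ put $I_T(E):=\int_{K_T}\one_E(\Phi_\theta\eta)Z_\theta\,d\theta$. By \eqref{RN}, $\EE I_T(E)=|K_T|\,\PP[E]$. Fix $\delta$ and $T$, take $T'$ from Proposition \ref{PrOrbit}, and let
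\[
I_1:=I_{T+T'}(E'(x+2\delta,\infty)),\qquad I_2:=I_{T+T'}(E'(\infty,y+2\delta)).
\]
We claim that, uniformly in $\eta$,
\begin{equation}\label{orbit}
I_T(E(x,y))\leq(1+o(1))\big[\Theta(I_1,I_2)+\delta(I_1+I_2)\big].
\end{equation}
We may assume that $\Phi_{\theta_0}\eta\in E(x,y)$ for some $\theta_0\in K_T$. Both expansions of Proposition \ref{PrExp} then hold on $K_{T+T'}$. Let $\mathsf X$ be the set where the expansion of $X(z_\theta)$, without its error term, is at most $x+\delta$. Define $\mathsf Y$ in the same way. For $\theta\in K_{T+T'}$, the event $\Phi_\theta\eta\in E(x,y)$ implies $\theta\in\mathsf X\cap\mathsf Y$. Conversely, $\theta\in\mathsf X$ implies $\Phi_\theta\eta\in E'(x+2\delta,\infty)$, and likewise for $\mathsf Y$. Since $Z_\theta=e^{-\sigma}+o(1)$, Proposition \ref{PrOrbit} gives \eqref{orbit}.

Take expectations in \eqref{orbit}, apply Jensen's inequality to $\Theta$, and let $n\to\infty$ using \eqref{E}. We get
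\[
\nu(x,y)\leq\frac{|K_{T+T'}|}{|K_T|}\,e^{2\delta}\big[\Theta(e^x,e^y)+\delta(e^x+e^y)\big].
\]
Let $T\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{Th2} i)}

Let $d=1$, so that $t=2R$. Let $\eta$ be typical, with a deep center $z\in B(0,r)$. We will show that, uniformly,
\begin{equation}\label{one}
\lambda(z)M(z)=\frac{\pi^2}8+o(1/R).
\end{equation}
Then $X(z)-Y(z)=c_n+o(1)$ for a deterministic $c_n$. By \eqref{E}, this holds outside a set of $\nu_n$-mass $o(1)$ in each region $\{\min(X,Y)\leq x\}$. The two marginals of $\nu_n$ have the same limit, so $c_n\to0$ and $\nu$ is carried by the diagonal. Proposition \ref{PrPois} then gives i).

In one dimension Proposition \ref{PrH1} gives $\norm{f-f_0}_\infty\leq R^{-c}$, and $f\leq R^{-c}$ at each point of $\eta$. So $\eta$ has no point in $B(z,1-R^{-c})$. Let $(e_-,e_+)$ be the component of $z$ in the complement of the support of $v$. By Proposition \ref{PrShape} i), $e_\pm=z\pm1+O(R^{-c})$. In particular $\lambda(z)\leq2\mu_1$.

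Let $u$ and $\phi$ be the landscape function and the ground state of $B(z,2)$, the latter rescaled to have maximum $1$. Proposition \ref{PrShape} ii) applies to both. Each of them is bounded and satisfies $g''\geq vg-C$ on $\R$. This implies $|g'|\leq C$ and $\int vg\leq C$. Since $\int w=R\int W$, both functions are $O(1/R)$ at $e_\pm$. They are $o(1)$ outside $(e_-,e_+)$, and inside this interval
\[
u(x)=\tfrac12(x-y_-)(y_+-x),\qquad\phi(x)=\sin\frac{\pi(x-y_-')}{y_+'-y_-'},
\]
with $y_\pm$ and $y_\pm'$ within $C/R$ of $e_\pm$. Thus $M(z)=(y_+-y_-)^2/8$ and $\lambda(z)=\pi^2/(y_+'-y_-')^2$.

We have $e_--y_-=(u/u')(e_-)+O(R^{-2})$ and $e_--y_-'=(\phi/\phi')(e_-)+O(R^{-2})$, and both derivatives are bounded away from $0$ at $e_-$. Integrating the derivative of the Wronskian gives
\[
|y_--y_-'|\leq C\big|(u\phi'-u'\phi)(e_-)\big|+CR^{-2}=C\Big|\int_{z-2}^{e_-}(1-\lambda(z)u)\,\phi\,\Big|+CR^{-2}.
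\]
To the left of $z-1-R^{-c}$ we have $\phi\leq e^{-R^c}$. The remaining interval has length $O(R^{-c})$. On it $-\phi''\leq C\phi$, so $\phi\leq C/R$ by the maximum principle. Hence $y_--y_-'=o(1/R)$. The right end is symmetric, and \eqref{one} follows.

\subsection{Proof of Theorem \ref{Th2} ii)}

Let $d=2$. Apply Proposition \ref{PrJoint} to the first $m$ harmonics and let $m\to\infty$. Under $\gamma_\alpha$, the ratio $\gamma_\beta/\gamma_\alpha$ is distributed as the $m$-th partial product in the definition of $\rho$. Therefore
\[
\nu(x,y)\leq\EE\min(e^x,\rho e^y)=\nu_*(x,y),
\]
where $\nu_*$ is the image of $e^sds\otimes\mathrm{Law}(\rho)$ under $(s,\rho)\mapsto(s,s-\ln\rho)$. Since $\EE\rho=1$, the measure $\nu_*$ also satisfies \eqref{nu}. By the Mecke formula,
\[
p(\nu_*)=\EE\int_\R\exp\big(-e^s\,\EE'\max(1,\rho'/\rho)\big)e^s\,ds=\EE\Big[\frac{\rho}{\EE'\max(\rho,\rho')}\Big]=p_2.
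\]

It remains to show that $p(\nu)\leq p(\nu_*)$. We use the fact that $p(\nu)$ is Kendall's tau of the pair of minima \cite{DRS}, and recall the short proof. Let $Q$ and $Q'$ be the pairs $(\min X,\min Y)$ of two independent copies of $\Pi$. Their union has mark intensity $2\nu$, which is a translate of $\nu$ by \eqref{nu}. So its two minima are attained at the same point with probability $p(\nu)$. Each point of the union belongs to the first copy with probability $1/2$, independently. Comparing vectors coordinatewise, we get
\[
\PP[Q<Q']=\tfrac12p(\nu)+\tfrac14(1-p(\nu))=\tfrac14(1+p(\nu)).
\]

Define $Q_*,Q_*'$ from $\nu_*$ in the same way, with all four pairs independent. We have $\PP[Q>(x,y)]=\exp(-e^x-e^y+\nu(x,y))$. So the joint survival function of $Q$ is at most that of $Q_*$. The marginals agree and are continuous, so the same holds for the joint distribution functions. Conditioning on one pair at a time gives
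\[
\PP[Q<Q']\leq\PP[Q<Q_*']\leq\PP[Q_*<Q_*'].
\]
Hence $p(\nu)\leq p_2$ for every subsequential limit $\nu$, and Proposition \ref{PrPois} gives ii).

\subsection{Proof of Theorem \ref{Th2} iii)}

Let $d\geq3$. Bounding a minimum by a geometric mean in Proposition \ref{PrJoint}, we get
\[
\nu(x,y)\leq e^{(x+y)/2}\int\sqrt{\gamma_\alpha\gamma_\beta}=e^{(x+y)/2}\prod_{i=1}^m\Big[1-\Big(\frac{\alpha_{\ell_i}-\beta_{\ell_i}}{\alpha_{\ell_i}+\beta_{\ell_i}}\Big)^2\Big]^{1/4}.
\]
By Proposition \ref{PrBall} there is $\ell_0$ such that $(\alpha_\ell-\beta_\ell)/(\alpha_\ell+\beta_\ell)\geq c/\ell$ for $\ell\geq\ell_0$. Using all harmonics with degrees between $\ell_0$ and $\ell'$, the product is at most
\[
\exp\Big(-c\sum_{\ell=\ell_0}^{\ell'}\ell^{d-4}\Big),
\]
which tends to $0$ as $\ell'\to\infty$. So $\nu(x,y)=0$ for all real $x,y$, and $\nu$ is carried by the two disjoint lines $\{Y=\infty\}$ and $\{X=\infty\}$. The restrictions of $\Pi$ to these lines are independent. Proposition \ref{PrPois} now gives $P_n\to0$ and the joint convergence, with a limit that does not depend on the subsequence.

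For the last claim, let $z$ be the center that minimizes $X$. We have just shown that $Y(z)\to\infty$ in probability. By Proposition \ref{PrShape} ii) and Theorem \ref{Th1}, $L_\Lambda\leq M(z)+e^{-R^c}$ on $B(z,3/2)$, and $L_\Lambda=o(1)$ on the rest of $B(x_n/R,1)$, with probability tending to $1$.

Fix $j$, and consider the $j$ centers $z'$ with the least values of $Y$. These values are tight. With probability tending to $1$ each ball $B(z',2)$ lies in $\Lambda$, so $L_\Lambda$ reaches at least $M(z')$ in it. By Proposition \ref{PrShape} ii), $L_\Lambda=o(1)$ on its boundary. Each of these $j$ disjoint balls therefore contains a local maximum of $L_\Lambda$ that is higher than $\sup_{B(x_n/R,1)}L_\Lambda$. Since $j$ is arbitrary, Theorem \ref{Th2} is proved.

\appendix

\section{Proof of Proposition \ref{PrBall}}

The computation goes back to Rayleigh. The eigenvalue and the solutions depend smoothly on $q$; see \cite[Chapter 5]{HP}. The set $\Psi_{(0,s)}(B)$ is the ball of radius $(1+s)^{1/d}$, which gives the terms in $s$.

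Fix $b$, let $\zeta:=\sum b_iS_i$, and denote averages over the unit sphere by $\langle\cdot\rangle$. For small $e$ the boundary of $\Psi_{(eb,0)}(B)$ is $|x|=1+e\zeta+e^2\zeta_2+O(e^3)$. Conservation of volume gives $\langle\zeta_2\rangle=-\frac{d-1}2|b|^2$.

Write the landscape function as $\frac{1-|x|^2}{2d}+eu_1+e^2u_2+O(e^3)$, with $u_1$ and $u_2$ harmonic. With $\partial_r$ the radial derivative, the boundary condition on the unit sphere reads
\[
u_1=\frac\zeta d,\qquad u_2=\frac{2\zeta_2+\zeta^2}{2d}-\zeta\,\partial_ru_1.
\]
Hence $u_1=\frac1d\sum b_i|x|^{\ell_i}S_i$, which vanishes at $0$, and
\[
2d\,u_2(0)=2d\langle u_2\rangle=\sum_i(2-d-2\ell_i)b_i^2=-2\sum_i\beta_{\ell_i}b_i^2.
\]

Let $\varphi$ be the normalized radial ground state of $B$. It satisfies $\varphi''(1)=-(d-1)\varphi'(1)$ and, by Rellich's identity, $d\omega_d\varphi'(1)^2=2\mu_d$. The first variation of the eigenvalue vanishes because $\langle\zeta\rangle=0$. Write the eigenvalue as $\mu_d+e^2\mu'+O(e^3)$ and the eigenfunction as $\varphi+e\varphi_1+e^2\varphi_2+O(e^3)$. On the unit sphere,
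\[
\varphi_1=-\varphi'(1)\zeta,\qquad\varphi_2=-\varphi'(1)\zeta_2-\tfrac12\varphi''(1)\zeta^2-\zeta\,\partial_r\varphi_1.
\]
The function $\varphi_1$ solves $-\Delta\varphi_1=\mu_d\varphi_1$. Its component of degree $\ell$ has radial part $|x|^{1-d/2}J_{\ell+d/2-1}(\sqrt{\mu_d}\,|x|)$, whose logarithmic derivative at $|x|=1$ is $\alpha_\ell-(d-1)$ by \eqref{ab}. Therefore $\langle\varphi_2\rangle=\varphi'(1)\sum\alpha_{\ell_i}b_i^2$. Since $(-\Delta-\mu_d)\varphi_2=\mu'\varphi$, Green's formula gives
\[
\mu'=d\omega_d\,\varphi'(1)\langle\varphi_2\rangle=2\mu_d\sum_i\alpha_{\ell_i}b_i^2.
\]

Finally, let $j_{\kappa,i}$ be the positive zeros of $J_\kappa$, so that $\mu_d=j_{d/2-1,1}^2$. The partial fraction expansion of the Bessel quotient \cite[Chapter XV]{Wat} gives
\[
\ell+d-1-\alpha_\ell=\sum_{i\geq1}\frac{2\mu_d}{j_{\ell+d/2-1,i}^2-\mu_d},\qquad\ell\geq1.
\]
The zeros increase to infinity with the order, so the right side decreases to $0$ as $\ell$ grows. Hence $\alpha_\ell-\beta_\ell\to d/2$, and $\alpha_\ell$ is strictly increasing. The recurrence $J_{d/2-1}(x)+J_{d/2+1}(x)=\frac dxJ_{d/2}(x)$ at $x=\sqrt{\mu_d}$ gives $\alpha_1=0$. So $\alpha_\ell>0$ for $\ell\geq2$.\qed

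\end{document}
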